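\documentclass[12pt,a4paper]{article}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Linkages and Matching Minors in Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A subgraph is \emph{conformal} if the vertices outside it can be perfectly
matched, and a \emph{matching minor} is obtained from a conformal subgraph by
bicontractions. A connected graph with a perfect matching and at least $2r+2$
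vertices is \emph{$r$-extendable} if each matching of size $r$ lies in a perfect
matching. The $2$-extendable bipartite graphs are the braces of order at least
six, and deleting thin edges and taking retracts leads from a brace to its
matching minors. Every $3$-extendable bipartite graph is known to have $K_{3,3}$
as a matching minor. In this paper, we prove that for every $k$ there is an $r$
such that, in an $r$-extendable bipartite graph, any $k$ pairs of vertices
satisfying the necessary balance condition can be joined by disjoint paths whose
union is conformal. It follows that high extendability forces $K_{t,t}$ as a
matching minor, for every $t$. Moreover, for every $t$ there is a $c$ such that
every graph of order $2n$, bipartite or not, with more than $c^n$ perfect
matchings has $K_{t,t}$ as a matching minor. Thus, in a class closed under
matching minors, the largest number of perfect matchings either grows at most
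exponentially or is at least $n!$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and our basic terminology is that
of \cite{BM}. We write $N(S)$ for the set of neighbours of a vertex set $S$, and
$\Phi(G)$ for the number of perfect matchings of a graph $G$. A bipartite graph
always comes with a bipartition $(A,B)$, and a set of its vertices is
\emph{balanced} if it has as many vertices in $A$ as in $B$. A subgraph $H$ of
$G$ is \emph{conformal} if $G-V(H)$ has a perfect matching, possibly empty. A
\emph{bisubdivision} of a graph is obtained by replacing its edges with
internally disjoint paths of odd length. To \emph{bicontract} a vertex of degree
two is to contract both of its edges. A \emph{matching minor} of $G$ is a graph
obtained from a conformal subgraph of $G$ by bicontractions, parallel copies
being discarded. In particular, a graph with a conformal bisubdivision of
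$K_{t,t}$ has $K_{t,t}$ as a matching minor.

Let $r\ge1$. A connected graph with a perfect matching and at least $2r+2$
vertices is \emph{$r$-extendable} if each matching of size $r$ is contained in a
perfect matching. The \emph{braces} are $K_2$, $C_4$ and the $2$-extendable
bipartite graphs. They are the bipartite pieces of the tight cut decomposition
\cite{Lovasz}. The \emph{retract} of a graph results from bicontracting vertices
of degree two for as long as possible, and an edge $e$ of a brace $G$ is
\emph{thin} if the retract of $G-e$ is a brace.

McCuaig showed that braces can be generated from three infinite families by
reversing the deletion of thin edges \cite{McCuaig}. Carvalho, Lucchesi and
Murty conjectured that the number of thin edges of a brace is linear in its order
\cite{CLM}, and Zhang and Li recently proved this conjecture \cite{ZL}. These
results concern the choices available at one step of a reduction. They do not say
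which braces a reduction can reach. By McCuaig's splitter theorem
(Theorem~\ref{thm:splitter} below), this is essentially the question of which
matching minors a brace has.

For $K_{3,3}$ the answer is the solution of P\'olya's permanent problem. Little
proved that a bipartite graph is Pfaffian exactly when it has no conformal
bisubdivision of $K_{3,3}$ \cite{Little}. McCuaig \cite{McCuaigPolya} and
Robertson, Seymour and Thomas \cite{RST} determined the Pfaffian braces. Their
description implies that every $3$-extendable bipartite graph has $K_{3,3}$ as a
matching minor. The grid theorem for bipartite graphs \cite{HRW,GKW} shows that
high extendability forces every fixed planar brace. Giannopoulou and Wiederrecht
solved the problem of two disjoint alternating paths in bipartite graphs
\cite{GWtwo} and proved a flat wall theorem for matching minors \cite{GWflat}.

For ordinary minors, the theory starts from two basic facts. Mader proved that
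large average degree forces a large complete minor \cite{Mader67}. Jung
\cite{Jung} and Larman and Mani \cite{LM} proved that high connectivity allows
any $k$ pairs of vertices to be joined by disjoint paths. Neither fact carries
over directly. A bipartite graph with a unique perfect matching can have
quadratically many edges. Thomassen's digraphs of large degree without even
cycles \cite{Th85} give bipartite graphs that have a perfect matching and
arbitrarily large minimum degree, but do not have $K_{3,3}$ as a matching minor.
Furthermore, once a perfect matching is fixed, alternating paths become directed
paths and extendability becomes strong connectivity. Thomassen showed that no
strong connectivity forces a digraph to be $2$-linked \cite{Th91}. This leaves
the following problem.

\begin{problem}\label{prob:main}
Does sufficiently high extendability force a brace to have $K_{t,t}$ as a
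matching minor, and to contain conformal linkages between prescribed vertices?
Is there a density condition that forces $K_{t,t}$ with no assumption on
connectivity?
\end{problem}

In this paper, we answer both questions in the affirmative. We know of no earlier
answer for general $t$. Our first result shows that the obstruction found by
Thomassen disappears when the perfect matching is not prescribed.

\begin{theorem}\label{thm:linkage}
For every $k\ge1$ there is an integer $r$ with the following property. If $G$ is
an $r$-extendable bipartite graph and $s_1,s'_1,\ldots,s_k,s'_k$ are distinct
vertices forming a balanced set, then $G$ has pairwise disjoint paths
$P_1,\ldots,P_k$ such that $P_i$ joins $s_i$ to $s'_i$ and
$P_1\cup\cdots\cup P_k$ is conformal.
\end{theorem}

The balance condition is necessary, because a conformal subgraph of $G$ is
balanced. Theorem~\ref{thm:linkage} yields conformal bisubdivisions with
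prescribed branch vertices.

\begin{theorem}\label{thm:minor}
For every bipartite graph $H$ with parts of equal size there is an integer $r$
with the following property. If $G$ is an $r$-extendable bipartite graph and
$\varphi:V(H)\to V(G)$ is an injection respecting the bipartitions, then $G$ has
a conformal bisubdivision of $H$ in which each $v\in V(H)$ is represented by
$\varphi(v)$.
\end{theorem}

The measure of density that forces matching minors is the number of perfect
matchings. Here the graph need not be bipartite.

\begin{theorem}\label{thm:count}
For every $t\ge1$ there is a constant $c$ such that every graph $G$ of order $2n$
with $\Phi(G)>c^n$ has a conformal bisubdivision of $K_{t,t}$.
\end{theorem}

Planar prisms show that the exponential bound cannot be replaced by a
subexponential one. We record three consequences. The last of them returns to
thin edges.

\begin{corollary}\label{cor:main}
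The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\mathcal C$ be a class of graphs closed under matching minors. Either
$\mathcal C$ contains $K_{n,n}$, which has $n!$ perfect matchings, for every $n$,
or there is a $c$ such that every member of order $2n$ has at most $c^n$ perfect
matchings.
\item For every $t$ there is a $d$ such that every regular bipartite graph of
degree at least $d$ has $K_{t,t}$ as a matching minor.
\item For every brace $H$ of order at least eight there are $r$ and $c$ such that
every brace of order $2n$ that is $r$-extendable, or has more than $c^n$ perfect
matchings, can be reduced to $H$ by deleting thin edges and taking retracts.
\end{enumerate}
\end{corollary}

The constants are large: our value of $r$ in Theorem~\ref{thm:linkage} is triply
exponential in $k^2$. We do not prove a nonbipartite version of
Theorem~\ref{thm:linkage}.

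Three steps of the proofs adapt earlier ideas. Lemma~\ref{lem:start} combines
P\'osa rotations with the Marcus--Tardos theorem, as Dvo\v{r}\'ak, Martins,
Thomass\'e and Trotignon did to find dense cyclic minors \cite{DMTT}.
Subsection~\ref{sub:linkage} follows the plan by which Robertson and Seymour link
terminals through a complete minor \cite{RS}. Lemma~\ref{lem:mader} is modelled
on Mader's theorem on highly connected subgraphs \cite{Mader72}. The main new
step, in Lemma~\ref{lem:step}, adds branch sets two at a time while keeping their
union conformal.

Section~\ref{sec:prelim} fixes notation and quotes the theorems we need.
Section~\ref{sec:arms} studies directed paths, and Section~\ref{sec:systems} uses
them to construct complete bipartite matching minors.
Theorems~\ref{thm:linkage} and~\ref{thm:minor} are proved in
Section~\ref{sec:linkage}, and Theorem~\ref{thm:count} and
Corollary~\ref{cor:main} in Section~\ref{sec:count}.

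\section{Preliminaries}\label{sec:prelim}

We gather here the notation and the known results on which the proofs rely.

Let $G$ be a bipartite graph. An \emph{$A$-path} is a path with both ends in $A$,
possibly a single vertex. Its vertices in $A$ are called \emph{major}. We define
$B$-paths and their major vertices in the same way. We shall often use two
observations. Deleting from an $A$-path or a $B$-path a subpath with major ends
leaves a graph with a unique perfect matching. Consequently, if an $A$-path and a
disjoint $B$-path are joined by an edge between major vertices, then their union
with this edge has a perfect matching.

Let $M$ be a perfect matching of $G$. For $e\in M$, let $a(e)\in A$ and
$b(e)\in B$ be the ends of $e$. The digraph $D(G,M)$ has the edges of $M$ as its
\emph{nodes}, and has an arc from $e$ to $f\ne e$ whenever $a(e)b(f)\in E(G)$. A
node \emph{covers} its two ends. A directed path $P=e_1\cdots e_p$ corresponds to
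the path
\[
 \widehat P=b(e_1)\,a(e_1)\,b(e_2)\,a(e_2)\cdots b(e_p)\,a(e_p)
\]
of $G$. Interchanging $A$ and $B$ reverses every arc. We write $P[u,v]$ for the
subpath of $P$ from $u$ to $v$.

Extendability is expressed by a strengthening of Hall's condition.

\begin{theorem}\label{thm:hall}\cite{Plummer}
Let $r\ge1$, and let $G$ be a bipartite graph with $|A|=|B|=n\ge r+1$. Then $G$
is $r$-extendable if and only if $|N(S)|\ge|S|+r$ for every $S\subseteq A$ with
$1\le|S|\le n-r$.
\end{theorem}

In such a graph, $N(S)=B$ whenever $|S|\ge n-r$. Hence an $r$-extendable
bipartite graph is $r'$-extendable for $1\le r'\le r$.

\begin{lemma}\label{lem:basic}
Let $G$ be an $r$-extendable bipartite graph. The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every vertex has degree at least $r+1$.
\item Deleting a balanced set of $2j$ vertices, where $j<r$, leaves an
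$(r-j)$-extendable graph.
\item For every perfect matching $M$, the digraph $D(G,M)$ is strongly
$r$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (i) and (ii) follow from Theorem~\ref{thm:hall}, which applies to
either part. By (ii), deleting fewer than $r$ nodes leaves the digraph of a
$1$-extendable graph. In that graph $|N(S)|>|S|$ for every nonempty proper subset
$S$ of a part, so an arc leaves every nonempty proper set of nodes. This proves
(iii).
\end{proof}

The \emph{overlaps} of two directed paths $P$ and $Q$ are their maximal common
subpaths.

\begin{lemma}\label{lem:order}
Let $P$ and $Q$ be directed paths whose overlaps do not occur on $P$ and $Q$ in
opposite orders. Then there are nodes $u,v$ such that replacing $Q[u,v]$ with
$P[u,v]$ gives a directed path, and the arc of $Q$ leaving $u$ is not an arc
of~$P$.
\end{lemma}
\begin{proof}
Some two overlaps that are consecutive on $P$ occur in the same order on $Q$. Let
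$u$ be the last node of the first, and $v$ the first node of the second. The
interior of $P[u,v]$ avoids $Q$. By the maximality of the first overlap, the arc
of $Q$ leaving $u$ is not in $P$.
\end{proof}

Let $v_1\cdots v_p$ be a path in a graph, and let $v_p$ be adjacent to $v_i$. The
path $v_1\cdots v_iv_pv_{p-1}\cdots v_{i+1}$ is said to be obtained by a
\emph{rotation}.

\begin{theorem}\label{thm:posa}\cite{Posa}
Let $P$ be a path in a graph, and let $R$ be the set of last vertices of the
paths obtained from $P$ by sequences of rotations, $P$ included. Every vertex of
$V(P)\setminus R$ with a neighbour in $R$ is adjacent on $P$ to a vertex of $R$.
\end{theorem}

We use the Marcus--Tardos theorem in the following form. It is obtained by
excluding a permutation matrix of order $p^2$ that has a one in each cell of the
division into $p\times p$ equal cells.

\begin{theorem}\label{thm:MT}\cite{MT}
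For every $p$ there is a constant $\gamma(p)$ with the following property. If an
$N\times N$ zero-one matrix has more than $\gamma(p)N$ ones, then its rows and
its columns can each be divided into $p$ intervals so that all $p^2$ resulting
cells contain a one.
\end{theorem}

The next two results are needed only for Corollary~\ref{cor:main}. The first is
a consequence of the proof of van der Waerden's conjecture.

\begin{theorem}\label{thm:vdW}\cite{Egorychev,Falikman}
A $d$-regular bipartite graph of order $2n$ has at least $d^nn!/n^n$ perfect
matchings.
\end{theorem}

The second is a case of McCuaig's splitter theorem, as formulated in \cite{NT}.
The exceptional graphs of that theorem, the ladders and the biwheels, all have
vertices of degree three.

\begin{theorem}\label{thm:splitter}\cite{McCuaig,NT}
Let $G$ be a brace, and let $H$ be a brace of minimum degree at least four that
is a matching minor of $G$. Then a copy of $H$ can be obtained from $G$ by
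repeatedly deleting a thin edge and taking the retract, without creating parallel
edges.
\end{theorem}

\section{Arms and Kites}\label{sec:arms}

This section contains the two rerouting lemmas on which our construction rests.
Throughout, $G$ is a bipartite graph with a perfect matching $M$, and $D=D(G,M)$.

An \emph{arm} is a directed path together with a sequence of nonempty sets of its
nodes, called \emph{blocks}, such that each block lies entirely before the next
one on the path. An \emph{out-kite} with \emph{root} $e$ is the union of an arm
and a directed path from $e$ to the first node of the arm. An \emph{in-kite} with
root $e$ is the union of an arm and a directed path from its last node to $e$. In
both cases the directed path may be trivial, and it may intersect the arm
arbitrarily.

\subsection{Paths in a Kite}

An out-kite need not contain a directed path from its root through many blocks.
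The next lemma shows that a suitable path exists in $G$ if we may change the
matching.

\begin{lemma}\label{lem:kite}
Let $w\ge1$, and let $W$ be an out-kite with root $e$ whose arm has at least
$4(w+1)^2$ blocks. Let $U$ be the set of vertices other than $b(e)$ covered by
the nodes of $W$. Then the arm has $w$ blocks $Z_1,\ldots,Z_w$, listed in their
order on the arm, with the following property. For every choice of nodes
$z_j\in Z_j$, the graph $G[U]$ has a conformal $A$-path on which
$a(z_1),\ldots,a(z_w)$ appear in this order.
\end{lemma}
\begin{proof}
Let $O$ be the arm. Among the directed paths in $W$ from $e$ to the first node of
$O$, select a path $Q$ with the fewest arcs outside $O$. Let $C_0,\ldots,C_p$ be
the overlaps of $O$ and $Q$ in their order on $O$, so that $C_0$ contains the
first node of $O$. By Lemma~\ref{lem:order}, they occur on $Q$ in the order
$C_p,\ldots,C_0$. For $1\le i\le p$, let $S_i$ be the part of $O$ strictly
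between $C_{i-1}$ and $C_i$, and let $S_{p+1}$ be the part after $C_p$. These
parts avoid $Q$ and may be empty. Call the terms of the sequence
\[
 C_0,\ S_1,\ C_1,\ \ldots,\ S_p,\ C_p,\ S_{p+1}
\]
\emph{pieces}. Let $v_i$ and $u_i$ be the first and last nodes of $C_i$.

Suppose first that some piece contains $w$ blocks, and take these as
$Z_1,\ldots,Z_w$. There is a directed path $Q'$ in $W$ that starts at $e$ and
contains this piece. Indeed, we take $Q$ if the piece is an overlap, and
$Q[e,u_{i-1}]$ followed by $S_i$ if the piece is $S_i$. Then $\widehat{Q'}-b(e)$
is the required $A$-path, since the rest of $U$ is matched by $M$.

We may now assume that every piece contains fewer than $w$ blocks, and hence
meets at most $w+1$ blocks. Put $d=4(w+1)$. For $1\le j\le w+1$, let $Z_j$ be the
block in position $jd$. Let $z_j\in Z_j$ be given for $j\le w$, and select any
$z_{w+1}\in Z_{w+1}$. The pieces from the one containing $z_j$ to the one
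containing $z_{j+1}$ together meet at least $d+1>4(w+1)$ blocks. Hence the
positions of these two pieces in the sequence differ by at least four.

For $j\le w$, define a subpath $Q_j$ of $Q$ as follows. If $z_j\in C_i$, put
$Q_j=C_i$. If $z_j\in S_i$, put $Q_j=Q[v_i,u_{i-1}]$. In the latter case $Q_j$
contains $C_i$ and $C_{i-1}$ and meets no other overlap. By the spacing just
established, $Q_w,\ldots,Q_1$ are pairwise disjoint and occur on $Q$ in this
order. The spacing between $z_w$ and $z_{w+1}$ shows that they all come after
$C_p$, so none of them contains $e$.

For each $j\le w$ with $z_j\in S_i$ for some $i$, replace the subpath
$\widehat{Q_j}$ of $\widehat Q$ with the subpath of $\widehat O$ having the same
ends $b(v_i)$ and $a(u_{i-1})$. The interior of the new subpath consists of the
vertices covered by $S_i$. It therefore contains $a(z_j)$ and avoids
$\widehat Q$ and the other new subpaths. The interior of the discarded subpath is
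a path with an even number of vertices, so it has a perfect matching.

After these replacements, delete $b(e)$. We obtain an $A$-path that passes
through $a(z_w),\ldots,a(z_1)$ in this order, and we read it backwards. The
remaining vertices of $U$ are matched inside the discarded interiors and by edges
of $M$.
\end{proof}

Interchanging $A$ and $B$ gives the corresponding statement for an in-kite with
root $e$. There $U$ omits $a(e)$, and the conclusion is a conformal $B$-path
through $b(z_1),\ldots,b(z_w)$.

\subsection{Two Kites with a Common Root}

Let $\mathcal O$ and $\mathcal I$ be nonempty families of arms, all pairwise
disjoint and each having $3m$ blocks. Divide each arm into three consecutive
subpaths containing $m$ blocks each. On an arm of $\mathcal O$, call them the
\emph{inner}, \emph{middle} and \emph{outer} parts, in this order. On an arm of
$\mathcal I$, call them the \emph{outer}, \emph{middle} and \emph{inner} parts,
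in this order.

\begin{lemma}\label{lem:two-kites}
If $D$ is strongly connected, then there are arms $O\in\mathcal O$ and
$I\in\mathcal I$, an out-kite $W^+$ and an in-kite $W^-$ such that the following
statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The kites have the same root and no other common node.
\item The arms of $W^+$ and $W^-$ are subpaths of $O$ and $I$, respectively, and
each contains at least $m$ of the given blocks.
\item Both kites avoid the inner part of every arm other than $O$ and $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the directed paths from the inner part of an arm of $\mathcal I$ to the
inner part of an arm of $\mathcal O$. Select such a path $Q$ with the fewest arcs
lying on no arm and, subject to this, of minimum length. Let $Q$ start at
$x\in I$ and end at $y\in O$, where $I\in\mathcal I$ and $O\in\mathcal O$. No
internal node of $Q$ lies in an inner part, since otherwise a proper subpath of
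$Q$ would be a better choice. We shall choose both kites inside $I\cup Q\cup O$,
so (iii) will hold. An arc that leaves a node of $I$ and is not an arc of $I$
lies on no arm. Hence, by Lemma~\ref{lem:order}, the overlaps of $I$ and $Q$
occur on these paths in opposite orders.

Let $I^*$ be the subpath of $I$ from the first node of its middle part to $x$.
Let $O^*$ be the subpath of $O$ from $y$ to the last node of its middle part. Let
$u$ be the last node of $Q$ in $I^*$, and let $v$ be the first node of $Q$ in
$O^*$. If $u$ precedes $v$ on $Q$, then
\[
 W^-=I^*\cup Q[x,u]\qquad\text{and}\qquad W^+=Q[u,y]\cup O^*
\]
are kites with root $u$ satisfying (i) and (ii).

Suppose instead that $v$ precedes $u$. Let $e$ be the last node of $Q[x,v]$ on
$I$. Since $v\notin I$, the overlap containing $e$ comes before the overlap
containing $u$ on $Q$. Thus $e$ comes after $u$ on $I$. Let $W^-$ be the initial
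subpath of $I$ ending at $e$. It contains the outer part of $I$, and it is an
in-kite with root $e$. Let $W^+$ be the union of $Q[e,v]$ and the final subpath
of $O$ starting at $v$. This is an out-kite with root $e$ whose arm contains the
outer part of $O$. By the choice of $e$, the two kites have no other common node.
\end{proof}

\section{Systems of Paths in Extendable Graphs}\label{sec:systems}

We now construct the branch sets of a complete bipartite matching minor.

Let $q,\ell\ge1$. A \emph{$(q,\ell)$-system} in a bipartite graph consists of
$A$-paths $X_1,\ldots,X_q$ and $B$-paths $Y_1,\ldots,Y_q$ such that
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*]
\item the $2q$ paths are pairwise disjoint and their union is conformal;
\item each path carries $\ell$ nonempty sets of major vertices, again called
\emph{blocks}, each lying entirely before the next one on the path;
\item every block in $A$ is joined by an edge to every block in $B$.
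\end{enumerate}
We shall increase $q$ at the expense of $\ell$.

\subsection{The First Two Arms}

The construction starts from a longest conformal path.

\begin{lemma}\label{lem:start}
Let $h\ge1$, and let $G$ be an $r$-extendable bipartite graph with
$r\ge2\gamma(2h+1)$. Then $G$ has a perfect matching $M$ such that $D(G,M)$
contains disjoint arms $O$ and $I$, each with $h$ blocks, with an arc from every
block of $O$ to every block of $I$.
\end{lemma}
\begin{proof}
Let $P=b_1a_1\cdots b_pa_p$ be a longest conformal path of odd length, where
$b_1\in B$. Let $M$ consist of the edges $e_i=b_ia_i$ and a perfect matching of
$G-V(P)$. Define $R$ as in Theorem~\ref{thm:posa}. Every path obtained by
rotations starts at $b_1$ and has vertex set $V(P)$, so $R\subseteq A$. If a
vertex of $R$ had a neighbour outside $V(P)$, then the corresponding path could
be extended by this neighbour and its partner in $M$, contrary to the choice of
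$P$. Hence $N(R)\subseteq V(P)$, and Theorem~\ref{thm:posa} gives
$|N(R)|\le2|R|$.

Form the adjacency matrix between $R$ and $N(R)$, with rows and columns ordered
along $P$, and add zero rows and columns to make it square of order $2|R|$. By
Lemma~\ref{lem:basic}(i), it has at least $(r+1)|R|>2|R|\gamma(2h+1)$ ones. By
Theorem~\ref{thm:MT}, there are nonempty sets of indices $R_1<\cdots<R_{2h+1}$
and $C_1<\cdots<C_{2h+1}$ such that, for all $i$ and $j$, some $a_x$ with
$x\in R_i$ is adjacent to some $b_y$ with $y\in C_j$.

If $\min R_{h+1}\le\min C_{h+1}$, then $R_1,\ldots,R_h$ lie entirely before
$C_{h+2},\ldots,C_{2h+1}$. Otherwise $C_1,\ldots,C_h$ lie entirely before
$R_{h+2},\ldots,R_{2h+1}$. In either case, the $h$ row sets and the $h$ column
sets define blocks on two disjoint subpaths $O$ and $I$ of the directed path
$e_1\cdots e_p$, as required.
\end{proof}

\subsection{Adding Two Paths to a System}

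In the next lemma, each path of a system is split at a vertex into two arms. The
new paths may destroy one of these arms, but the old path survives along the
other.

\begin{lemma}\label{lem:step}
Let $q\ge0$ and $\ell\ge1$, and put $w=(q+1)\ell^2$ and $m=4(w+1)^2$. Let $G$ be
an $r$-extendable bipartite graph with $r\ge q+1$. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $q=0$ and $r\ge2\gamma(6m+1)$, or
\item $q\ge1$ and $G$ has a $(q,6m+1)$-system.
\end{enumerate}
Then $G$ has a $(q+1,\ell)$-system.
\end{lemma}
\begin{proof}
We first define a subgraph $G_0$ of $G$, a perfect matching $M$ of $G_0$, and
families $\mathcal O,\mathcal I$ of arms in $D=D(G_0,M)$. In case (i), put
$G_0=G$, apply Lemma~\ref{lem:start} with $h=3m$, and let $\mathcal O$ and
$\mathcal I$ consist of the two resulting arms, one each.

In case (ii), select a vertex in the middle block of each path of the system, and
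call it the \emph{centre} of the path. Let $G_0$ be obtained by deleting the $2q$
centres. Let $M$ consist of the perfect matching of each path minus its centre,
together with a perfect matching of the complement of the system. The two sides
of the centre of $X_i$ give two directed paths of $D$ leading away from the
centre. Put them in $\mathcal O$. The two sides of the centre of $Y_j$ give two
directed paths leading towards the centre. Put them in $\mathcal I$. Each of these
paths carries $3m$ blocks of the system, and we identify a block with the set of
nodes covering it. Note that the inner part of each arm is the part next to the
centre.

In both cases $D$ is strongly connected by Lemma~\ref{lem:basic}, and there is an
arc from every block on an arm of $\mathcal O$ to every block on an arm of
$\mathcal I$. Let $O,I,W^+,W^-$ be given by Lemma~\ref{lem:two-kites}, and let
$e$ be the common root. Let $U^+$ be the set of vertices other than $b(e)$ covered
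by $W^+$, and let $U^-$ be the set of vertices other than $a(e)$ covered by $W^-$.
These sets are disjoint, and their union is a union of edges of $M$. By
Lemma~\ref{lem:kite}, select $w$ blocks of $O$ for $W^+$ and $w$ blocks of $I$
for $W^-$.

Each of the $2q$ old paths has an arm different from $O$ and $I$. Shorten the
path so that it consists of its centre and the vertices covered by the inner part
of this arm, and keep $\ell$ of the $m$ blocks of that part. The shortened paths
are $A$-paths and $B$-paths, and they avoid $U^+\cup U^-$ by
Lemma~\ref{lem:two-kites}(iii).

Let $\mathcal A$ consist of the $q\ell$ kept blocks in $A$ and new symbols
$\alpha_1,\ldots,\alpha_\ell$. Let $\mathcal B$ consist of the $q\ell$ kept blocks
in $B$ and new symbols $\beta_1,\ldots,\beta_\ell$. Label the $w$ selected blocks
of $O$ bijectively by the pairs $(\alpha_i,\beta)$ with $\beta\in\mathcal B$, so
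that $i$ is nondecreasing along $O$. Label the $w$ selected blocks of $I$
bijectively by the pairs $(\alpha,\beta_j)$ with $\alpha\in\mathcal A$, so that
$j$ is nondecreasing along $I$.

For each $(\alpha,\beta)\in\mathcal A\times\mathcal B$, select an edge of $G$ as
follows. Its end in $A$ lies in $\alpha$ if $\alpha$ is a kept block, and
otherwise in the block of $O$ labelled $(\alpha,\beta)$. Its end in $B$ lies in
$\beta$ if $\beta$ is a kept block, and otherwise in the block of $I$ labelled
$(\alpha,\beta)$. Such an edge exists because the two blocks are joined by an
arc. In this way exactly one vertex is chosen in each selected block.

By Lemma~\ref{lem:kite}, $G[U^+]$ has a conformal $A$-path $X$ through the chosen
vertices of $O$ in order, and $G[U^-]$ has a conformal $B$-path $Y$ through the
chosen vertices of $I$ in order. Let the $i$th block of $X$ consist of the
vertices chosen for the labels $(\alpha_i,\beta)$, and let the $j$th block of $Y$
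consist of those chosen for the labels $(\alpha,\beta_j)$. Then $X$, $Y$ and the
shortened paths satisfy (S2) and (S3). The sets $U^+\setminus V(X)$ and
$U^-\setminus V(Y)$ have perfect matchings, and all other vertices outside the
$2q+2$ paths are matched among themselves by $M$. Hence (S1) holds as well.
\end{proof}

Repeating this step gives the following proposition.

\begin{proposition}\label{prop:system}
For every $q\ge1$ there is an integer $r_0(q)$ such that every
$r_0(q)$-extendable bipartite graph has a $(q,1)$-system.
\end{proposition}
\begin{proof}
Put $\ell_q=1$, and put $\ell_j=24\bigl((j+1)\ell_{j+1}^2+1\bigr)^2+1$ for
$j=q-1,\ldots,0$. Let $r_0(q)\ge\max\{q,2\gamma(\ell_0)\}$. By
Lemma~\ref{lem:step}, an $r_0(q)$-extendable bipartite graph has a
$(j,\ell_j)$-system for $j=1,\ldots,q$.
\end{proof}

\section{Conformal Linkages in Braces}\label{sec:linkage}

In this section, we connect prescribed vertices to a system and complete the
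connections inside it.

\subsection{The Proof of Theorem~\ref{thm:linkage}}\label{sub:linkage}

Put $q=8k^2+2k$, and let $G$ be an $r$-extendable bipartite graph with
$r\ge\max\{2k,r_0(q+2k)\}$. Call $s_1,s'_1,\ldots,s_k,s'_k$ the \emph{terminals}.
Let $T_A$ and $T_B$ be the sets of terminals in $A$ and in $B$, so that
$|T_A|=|T_B|=k$.

Take a $(q+2k,1)$-system. Discard $2k$ of its $A$-paths and $2k$ of its
$B$-paths, including all those that contain a terminal. By (S3), the discarded
paths can be perfectly matched in pairs. We are left with a $(q,1)$-system
$X_1,\ldots,X_q,Y_1,\ldots,Y_q$ containing no terminal. For all $i$ and $j$, fix
an edge $x_{ij}y_{ij}$ joining a major vertex $x_{ij}$ of $X_i$ to a major vertex
$y_{ij}$ of $Y_j$.

Let $M$ consist of the edges $\rho_i=x_{ii}y_{ii}$, the perfect matchings of the
graphs $X_i-x_{ii}$ and $Y_i-y_{ii}$, and a perfect matching of the complement of
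the system. Put $D=D(G,M)$, and let $F_i$ be the set of nodes covering
$X_i\cup Y_i$. For $i\ne j$, follow $X_i$ from $x_{ii}$ to $x_{ij}$, then the edge
$x_{ij}y_{ij}$, and then $Y_j$ from $y_{ij}$ to $y_{jj}$. This defines a directed
path $P_{ij}$ from $\rho_i$ to $\rho_j$ whose nodes lie in $F_i\cup F_j$. Let $L$
be the union of the paths $P_{ij}$.

Let $s$ be a node outside $F_1\cup\cdots\cup F_q$. An \emph{out-fan} at $s$ is a
set of $2k$ directed paths from $s$, pairwise disjoint except at $s$, each of
which ends at some $\rho_i$ and contains no other node $\rho_j$. An \emph{in-fan}
is defined with all directions reversed. Both exist by Lemma~\ref{lem:basic}(iii)
and Menger's theorem.

\begin{lemma}\label{lem:fan}
There are an out-fan at $s$ and a set $\Sigma$ of at most $4k$ indices such that
every path of the fan ends at a node $\rho_i$ with $i\in\Sigma$, and the fan is
disjoint from $P_{ij}$ for all distinct $i,j\notin\Sigma$.
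\end{lemma}
\begin{proof}
Select an out-fan with the fewest arcs outside $L$. The \emph{final run} of one
of its paths is the maximal final subpath contained in $L$. An arc of $L$ that
enters $F_j$ from outside ends at a node covering a vertex of $Y_j$. From there,
$L$ leads only along $Y_j$ to $\rho_j$, where the path stops. Hence a final run
meets at most two of the sets $F_i$. Let $\Sigma$ consist of the indices $i$ for
which $F_i$ meets a final run. Then $|\Sigma|\le4k$, and $\Sigma$ contains the
indices of all ends of the fan.

Suppose that the fan meets $P_{ij}$, where $i,j\notin\Sigma$. Neither $\rho_i$
nor $\rho_j$ lies on the fan. Let $v$ be the last node of $P_{ij}$ on the fan.
Then $v\ne s$, so $v$ lies on a unique path $Q$ of the fan. As
$v\in F_i\cup F_j$, it is not on the final run of $Q$. Thus $Q$ has an arc outside
$L$ after $v$. Replacing the part of $Q$ after $v$ with $P_{ij}[v,\rho_j]$ gives
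an out-fan with fewer arcs outside $L$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:fan} to each node covering a vertex of $T_B$, and apply its
version for in-fans to each node covering a vertex of $T_A$. Let $J$ be the set of
indices lying in none of the $2k$ sets $\Sigma$. Then $|J|\ge q-8k^2=2k$.

For $i\in J$, let $X'_i$ be the minimal subpath of $X_i$ containing $x_{ij}$ for
all $j\in J$. For $j\in J$, let $Y'_j$ be the minimal subpath of $Y_j$ containing
$y_{ij}$ for all $i\in J$. Let $W$ be the set of nodes on the paths $P_{ij}$ with
$i,j\in J$ and $i\ne j$. Then $W$ covers precisely the vertices of the paths
$X'_i$ and $Y'_j$, and all the chosen fans avoid $W$. Let $V_0$ be the set of
vertices not covered by $W$.

\begin{lemma}\label{lem:matching}
The graph $G$ has a matching $M_1$ that covers precisely the vertices of
$V_0\setminus T_B$ and $k$ further vertices, which are major vertices of $k$
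distinct paths $Y'_j$.
\end{lemma}
\begin{proof}
Form a digraph $D'$ from $D-W$ by adding a node $\sigma_j$ for each $j\in J$, with
an arc from $e$ to $\sigma_j$ whenever $a(e)$ is adjacent to a major vertex of
$Y'_j$. Call the $k$ nodes covering $T_B$ \emph{sources}, and the nodes $\sigma_j$
\emph{sinks}. We claim that $D'$ has $k$ disjoint directed paths from the sources
to the sinks.

Otherwise, by Menger's theorem, some set $Z$ of at most $k-1$ nodes meets every
directed path from a source to a sink. Select a source $s\notin Z$. Each node of
$Z$ lies on at most one path of the fan at $s$ and in at most one set $F_i$. Since
the fan has $2k$ paths, one of them, ending at $\rho_i$ say, avoids $Z$ and
satisfies $F_i\cap Z=\varnothing$. Here $i\notin J$, so $F_i\cap W=\varnothing$.
Since $|J|\ge2k$, there is a $j\in J$ such that $Z$ avoids
$F_j\cup\{\sigma_j\}$. Follow the fan from $s$ to $\rho_i$, and then follow
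$P_{ij}$ until just before its first node $f$ in $W$. The vertex $b(f)$ is a major
vertex of $Y'_j$, so we can continue to $\sigma_j$. This directed walk in $D'$
avoids $Z$, a contradiction. The claim follows.

Start with the matching $M\setminus W$. For each of the $k$ paths
$e_1\cdots e_p\sigma_j$, remove $e_1,\ldots,e_p$. Then insert the edges
$a(e_h)b(e_{h+1})$ for $h<p$, and an edge joining $a(e_p)$ to a major vertex of
$Y'_j$. Since the vertices $b(e_1)$ are precisely those of $T_B$, the result is
the required matching.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:linkage}]
Let $M_1$ be given by Lemma~\ref{lem:matching}. By symmetry, there is a matching
$M_2$ that covers precisely $V_0\setminus T_A$ and $k$ major vertices of distinct
paths $X'_i$. Call the $2k$ vertices outside $V_0$ covered by $M_1$ or $M_2$ the
\emph{ports}.

Direct the edges of $M_1$ from $A$ to $B$ and those of $M_2$ from $B$ to $A$. A
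common edge becomes a directed cycle of length two. Each terminal has one
outgoing arc and no incoming arc, and each port has one incoming arc and no
outgoing arc. Every other vertex of $V_0$ has one arc of each kind. The resulting
digraph therefore consists of $2k$ disjoint paths from the terminals to the ports,
together with disjoint even cycles. In particular, the vertices of $V_0$ outside
these paths have a perfect matching.

It remains to join the port of $s_h$ to the port of $s'_h$ for each $h$. If these
ports lie on $X'_i$ and $Y'_j$, join them along $X'_i$, the edge $x_{ij}y_{ij}$
and $Y'_j$. If they lie on $X'_i$ and $X'_{i'}$, select a path $Y'_j$ that contains
no port and has not been used. Join the ports along $X'_i$, the edge
$x_{ij}y_{ij}$, the path $Y'_j$, the edge $y_{i'j}x_{i'j}$ and $X'_{i'}$. Proceed
symmetrically if both ports lie in $B$.

There are $k$ ports in each part, so the second and third cases occur equally
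often, say $p$ times each. Thus $k+p$ of the paths $X'_i$ and $k+p$ of the paths
$Y'_j$ are needed, and these are available because $k+p\le2k\le|J|$. We obtain
disjoint paths $P_1,\ldots,P_k$ joining the prescribed pairs. From each used path
$X'_i$ or $Y'_j$ they take a subpath with major ends, so the rest of that path has
a perfect matching. The unused paths $X'_i$ and $Y'_j$ are equal in number, and
can be perfectly matched in pairs through the edges $x_{ij}y_{ij}$. Hence
$P_1\cup\cdots\cup P_k$ is conformal.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:minor}}

The branch vertices are handled by deleting them and linking their neighbours.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:minor}]
Let $H$ have $2h$ vertices and $k$ edges. If $k=0$, the assertion follows from
Lemma~\ref{lem:basic}(ii). Otherwise, let $r'$ be given by
Theorem~\ref{thm:linkage} for $k$, and put $r=r'+h+k$. For each edge $uv$ of $H$,
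select a neighbour of $\varphi(u)$ and a neighbour of $\varphi(v)$ outside
$\varphi(V(H))$. By Lemma~\ref{lem:basic}(i), these $2k$ vertices can be chosen
distinct. The two vertices selected for an edge lie in different parts. By
Lemma~\ref{lem:basic}(ii), the graph $G-\varphi(V(H))$ is $r'$-extendable. It
therefore has disjoint paths, necessarily of odd length, that join the $k$ pairs
and have conformal union. Extending each path to its two branch vertices gives the
required bisubdivision.
\end{proof}

\section{The Number of Perfect Matchings}\label{sec:count}

We finally show that a graph with many perfect matchings has a highly extendable
conformal subgraph.

\subsection{Extendable Subgraphs}

We first treat bipartite graphs.

\begin{lemma}\label{lem:mader}
Let $r\ge1$, and let $G$ be a bipartite graph with $|A|=|B|=n\ge1$. If $G$ has no
conformal $r$-extendable subgraph, then
\[
 \Phi(G)\le f(n),\qquad\text{where } f(n)=\frac{4^{r(n-1)}}{n^r}.
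\]
\end{lemma}
\begin{proof}
We use induction on $n$. If $n\le r$, then $\Phi(G)\le n!\le n^r\le f(n)$, since
$n\le2^{n-1}$. Let $n\ge r+1$, and assume that $G$ has a perfect matching. As $G$
itself is not $r$-extendable, Theorem~\ref{thm:hall} gives a nonempty set
$S\subseteq A$ with $|N(S)|<|S|+r\le n$. The set $R=B\setminus N(S)$ is nonempty
and satisfies $|N(R)|\le n-|S|<|R|+r$. Also $|S|+|R|\le n$, because
$|N(S)|\ge|S|$. Interchanging the parts and the sets $S,R$ if necessary, we may
assume that $s=|S|\le n/2$.

Every perfect matching matches $S$ onto a subset $S'$ of $N(S)$ of size $s$. The
number of such subsets is at most
\[
 \binom{s+r-1}{r-1}\le(s+1)^{r-1}\le(2s)^r.
\]
For each subset that occurs, both $G[S\cup S']$ and $G-(S\cup S')$ are conformal
in $G$. A conformal subgraph of either is conformal in $G$, so the induction
hypothesis applies to both. Since $n-s\ge n/2$, we obtain
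\[
 \Phi(G)\le(2s)^rf(s)f(n-s)=\frac{2^r\,4^{r(n-2)}}{(n-s)^r}
 \le\frac{4^{r(n-1)}}{n^r}=f(n).\qedhere
\]
\end{proof}

\subsection{The Proofs of Theorem~\ref{thm:count} and Corollary~\ref{cor:main}}

A random bipartition extends the estimate to all graphs.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:count}]
Let $r\ge t$ be given by Theorem~\ref{thm:minor} for $K_{t,t}$, and put
$c=2\cdot4^r$. Let $G$ have order $2n$ and satisfy $\Phi(G)>c^n$. Place each vertex
in $A$ or $B$ independently and uniformly at random. For a fixed perfect matching,
the probability that all its edges join $A$ to $B$ is $2^{-n}$. Hence $G$ has a
spanning bipartite subgraph $G_1$ with
\[
 \Phi(G_1)\ge2^{-n}\Phi(G)>4^{rn}.
\]
In particular, the parts of $G_1$ have equal size. By Lemma~\ref{lem:mader},
$G_1$ has a conformal $r$-extendable subgraph. By Theorem~\ref{thm:minor}, this
subgraph has a conformal bisubdivision of $K_{t,t}$, which is then conformal
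in~$G$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{cor:main}]
If $K_{t,t}\notin\mathcal C$ for some $t$, then no member of $\mathcal C$ has a
conformal bisubdivision of $K_{t,t}$. Thus (i) follows from
Theorem~\ref{thm:count}.

By Theorem~\ref{thm:vdW}, a $d$-regular bipartite graph of order $2n$ has more
than $(d/3)^n$ perfect matchings. Thus (ii) follows by taking $d\ge3c$.

For (iii), let $H$ have order $2t\ge8$, and let $r$ and $c$ be given by
Theorems~\ref{thm:minor} and~\ref{thm:count} for $K_{t,t}$. A brace satisfying
either hypothesis has $K_{t,t}$ as a matching minor. By
Theorem~\ref{thm:splitter}, it can be reduced to $K_{t,t}$ by deleting thin edges
and taking retracts. Now regard $H$ as a spanning subgraph of $K_{t,t}$, and delete
the edges outside $H$ one at a time. Each intermediate graph contains $H$, so it
is a brace by Theorem~\ref{thm:hall}. It has minimum degree at least three and is
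therefore its own retract. Hence every deleted edge is thin.
\end{proof}

\end{document}
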